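\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{teo*}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\wt}{\widetilde}
\newcommand{\pair}[2]{\langle #1^\vee,#2\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Spherical orbit closures with bijective normalization]
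{Spherical orbit closures\\ with bijective normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the closure of a spherical orbit in the projective space of a simple module for a semisimple group $G$, in characteristic $0$. We decide when the normalization of $X$ is a homeomorphism, with no assumption on the orbit. The obstructions are certain roots of $G$, which form a short list and are recognized on the spherical system. This removes the strictness hypothesis from a theorem of Gandini. We prove the criterion for arbitrary modules, provided that $X$ has one closed orbit and its generic stabilizer is wonderful and contains the center of $G$.
\end{abstract}

\maketitle

\section*{Introduction.}

Throughout the paper $G$ is a semisimple simply connected group over an algebraically closed field $\Bbbk$ of characteristic $0$. Let $V$ be a simple $G$-module and let $G/H\subset\PP(V)$ be a \emph{spherical} orbit, that is, one on which a Borel subgroup has a dense orbit. Let $X$ be its closure and $p:\wt X\to X$ the normalization. The orbits of $\wt X$ correspond bijectively to those of $X$ \cite{Ti}, but an orbit of $\wt X$ may be a non-trivial covering of its image. We determine exactly when $p$ is bijective, or equivalently a homeomorphism.

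By \cite{BL}, $G/H$ has a wonderful completion $M$. Let $S$ be the set of simple roots of $G$, let $\Sigma$ and $\Delta$ be the sets of spherical roots and of colors of $M$, and view the colors as linear forms on $\Z\Sigma$. The hyperplane class of $X$ pulls back to an element $\delta\in\N\Delta$, and $X$ is determined by $M$ and $\delta$. Let $\lambda$ be the highest weight of $V^*$ and $\Supp(\lambda)$ the set of simple roots not orthogonal to it. The \emph{summands} of $x\in\N\Sigma$ are the spherical roots occurring in $x$.

The answer involves nine families of sequences $(\tau_0,\dots,\tau_k)$ in $\N S$, which we call \emph{towers} (Table \ref{towers}). Six of them come from the Hermitian symmetric spaces of tube type.

\begin{teo*}[see Thm.~\ref{main} and Cor.~\ref{simple}]
The normalization $p:\wt X\to X$ fails to be bijective if and only if one of the following holds.
\begin{itemize}
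\item[i)] The two colors moved by some $\alpha\in S\cap\Sigma$ have the same non-zero coefficient in $\delta$.
\item[ii)] $\N\Sigma$ contains a root $x=\alpha_1+\dots+\alpha_r$ with support of type ${\sf B}_r$, $r\geq2$, such that: the short root $\alpha_r$ is not in $\Supp(\lambda)$; the colors moved by the simple summands of $x$ other than $\alpha_1$ vanish on $x$; some color moved by $\alpha_1$ is positive on $x$ and occurs in $\delta$.
\item[iii)] $\N\Sigma$ contains the terms of a tower, with sum $x=\tau_0+\dots+\tau_k$, such that: $\lambda$ and $x$ are orthogonal to the same simple roots of the support of $x$; every simple summand of $x$ other than $\tau_0$ moves a color which vanishes on all the $\tau_t$ and does not occur in $\delta$; if $\tau_0$ is simple, its two colors agree on all the $\tau_t$.
\end{itemize}
\end{teo*}

Theorem \ref{main} is more general. There $V$ is any module, $H$ is a wonderful subgroup containing the center of $G$, and $X$ has a single closed orbit. The same obstructions appear, and the theorem says which further simple constituents of $V$ remove each of them.

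The closest earlier result is due to Gandini \cite[Thm.~5.9]{Ga}. He found a necessary and sufficient condition when $V$ is simple and $M$ is \emph{strict}, which here amounts to $S\cap\Sigma=\varnothing$. It extends the case of self-normalizing symmetric subgroups, treated by Maffei \cite{Ma}. For non-strict $M$, Gandini showed that i) prevents bijectivity, and that $p$ is bijective if $G$ is simply laced and the two colors of each $\alpha\in S\cap\Sigma$ have different coefficients \cite[Cor.~6.4]{Ga}. This left open both the multiple links and the simple spherical roots whose two coefficients vanish. The related question of the normality of $X$ is studied for group compactifications in \cite{BGMR}, where suitable modules are added to $V$ in order to obtain $\wt X$, and for some symmetric and model varieties in \cite{BGM}.

We rely on Gandini's description of a single orbit of $X$: it is obtained from the orbit above it in $\wt X$ by doubling some spherical roots. Our task is to find the cause of every such doubling. The summation of colors along a chain in Lemma \ref{chain} extends an argument used for model varieties in \cite[Lemma 5.6]{Ga}.

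Section 1 collects the facts on wonderful varieties that we use. Section 2 expresses the fibers of $p$ through doubled roots. In Section 3 we define the obstructions and show that each of them produces a doubled root, and in Section 4 we prove the converse. The criterion and its consequences are in Section 5.

\section{Preliminaries.}

Fix a maximal torus and a Borel subgroup $B$ containing it. Connected subdiagrams of $S$ are numbered as in Bourbaki, and $(\ ,\ )$ is a scalar product invariant under the Weyl group. For $x\in\N S$, the support $\Supp_S(x)$ is the set of simple roots occurring in $x$. A \emph{head} of $x$ is a root $\alpha\in S$ with $\pair\alpha x>0$. For a spherical orbit $O$, we write $\Lambda_O$ for the lattice of weights of the $B$-eigenvectors in $\Bbbk(O)$.

Let $M$ be a wonderful variety on which the center of $G$ acts trivially. Its set of spherical roots $\Sigma\subset\N S$ is a basis of the weight lattice of the open orbit. Let $\Delta(\alpha)\subset\Delta$ be the set of colors moved by $\alpha\in S$, and put $S^p=\{\alpha:\Delta(\alpha)=\varnothing\}$. We have $\Pic(M)=\Z\Delta$, and $\N\Delta$ consists of the globally generated classes. We identify $\sigma\in\Sigma$ with the class $\sum_D c(D,\sigma)D$ of its boundary divisor, where $c$ is the Cartan pairing.

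Restriction to the closed orbit gives a map $\omega$ from $\Pic(M)$ to the weights of $G$, with $\omega(\sigma)=\sigma$. For $\delta\in\N\Delta$, let $\Supp(\delta)$ be the set of colors occurring in $\delta$. Then $\alpha\in\Supp(\omega(\delta))$ if and only if $\Delta(\alpha)$ meets $\Supp(\delta)$. The canonical section $s_\delta$ generates a simple module $V_\delta$ of highest weight $\omega(\delta)$, which has no base points. By \cite[Prop.~2.4]{B1},
\begin{equation}\label{sections}
\Gamma(M,\mathcal O(\delta))=\bigoplus_{\eta\in\N\Sigma,\ \delta-\eta\in\N\Delta}s^\eta V_{\delta-\eta},
\end{equation}
where $s^\eta$ is the invariant section with divisor $\eta$.

\begin{table}[ht]
\caption{Spherical roots. In ${\sf D}_3={\sf A}_3$ the middle vertex is $\alpha_1$.}\label{roots}
\begin{tabular}{|l|l|l|l|l|}
\hline
Type & Support & Spherical root & Heads & Free vertex\\
\hline
$\sf a$ & ${\sf A}_r$, $r\geq1$ & $\alpha_1+\dots+\alpha_r$ & $\alpha_1,\alpha_r$ & \\
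$\sf 2a$ & ${\sf A}_1$ & $2\alpha_1$ & $\alpha_1$ & \\
$\sf aa$ & ${\sf A}_1\times{\sf A}_1$ & $\alpha_1+\alpha_1'$ & $\alpha_1,\alpha_1'$ & \\
$\sf b$ & ${\sf B}_r$, $r\geq2$ & $\alpha_1+\dots+\alpha_r$ & $\alpha_1$ & $\alpha_r$\\
$\sf 2b$ & ${\sf B}_r$, $r\geq2$ & $2\alpha_1+\dots+2\alpha_r$ & $\alpha_1$ & \\
$\sf b'$ & ${\sf B}_3$ & $\alpha_1+2\alpha_2+3\alpha_3$ & $\alpha_3$ & \\
$\sf c$ & ${\sf C}_r$, $r\geq3$ & $\alpha_1+2\alpha_2+\dots+2\alpha_{r-1}+\alpha_r$ & $\alpha_2$ & $\alpha_1$\\
$\sf d$ & ${\sf D}_r$, $r\geq3$ & $2\alpha_1+\dots+2\alpha_{r-2}+\alpha_{r-1}+\alpha_r$ & $\alpha_1$ & \\
$\sf f$ & ${\sf F}_4$ & $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ & $\alpha_4$ & \\
$\sf g$, $\sf 2g$ & ${\sf G}_2$ & $2\alpha_1+\alpha_2$, \ $4\alpha_1+2\alpha_2$ & $\alpha_1$ & \\
$\sf g'$ & ${\sf G}_2$ & $\alpha_1+\alpha_2$ & $\alpha_2$ & $\alpha_1$\\
\hline
\end{tabular}
\end{table}

We will use the following properties. For the first four see \cite{Lu} or \cite[Ch.~1]{BL}; for the last see \cite{B2} or \cite[Thm.~4.5]{Kn}.

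\begin{itemize}
\item[(A)] A root $\alpha\in S\cap\Sigma$ moves two colors, whose sum is $\alpha^\vee$ on $\Sigma$. If $D$ is one of them and $\sigma\in\Sigma$, then $c(D,\sigma)\leq1$, with equality if and only if $\sigma$ is simple and moves $D$. A root $\alpha\in S\smallsetminus(\Sigma\cup S^p)$ moves one color, which is $\alpha^\vee/2$ on $\Sigma$ if $2\alpha\in\Sigma$, and $\alpha^\vee$ otherwise.
\item[($\Sigma$1)] If $2\alpha\in\Sigma$ is of type $\sf 2a$, then $\alpha^\vee$ is even on $\Sigma$.
\item[($\Sigma$2)] If $\alpha+\beta\in\Sigma$ is of type $\sf aa$, then $\alpha$ and $\beta$ move the same color, and $\alpha^\vee=\beta^\vee$ on $\Sigma$.
\item[(S)] Every $\sigma\in\Sigma$ appears in Table \ref{roots}. The vertices of its support which are neither heads nor free lie in $S^p$. Moreover $S^p$ is orthogonal to $\Sigma$.
\item[(N)] $(\sigma,\tau)\leq0$ for distinct $\sigma,\tau\in\Sigma$.
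\end{itemize}

A free vertex is short and has coefficient one. The next statements follow at once from (A), (S) and Table \ref{roots}.

\begin{itemize}
\item[(C1)] A simple spherical root is not a head of another spherical root. It can lie in the support of another one only as its free vertex.
\item[(C2)] If $\sigma\in\Sigma$ is not of type $\sf g'$ and $\pair\alpha\sigma<0$, then $\alpha\notin\Supp_S(\sigma)$.
\item[(C3)] If the support of $\sigma\in\Sigma$ has no multiple link and one of its ends is orthogonal to $\sigma$, then $\sigma$ is of type $\sf d$ and this end has coefficient one.
\end{itemize}

\section{Orbits and fibers of the normalization.}\label{fibers}

Let $V$ be a finite dimensional $G$-module and $X\subset\PP(V)$ the closure of an orbit $G/H$. From now on we assume that \emph{$H$ is wonderful and contains the center of $G$, and that $X$ has only one closed orbit}. If $V$ is simple, this holds for every spherical orbit \cite[Cor.~2.4.2]{BL}.

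The wonderful completion $M$ of $G/H$ dominates the simple complete embedding $\wt X$. So we have a morphism $\phi:M\to\PP(V)$ with image $X$. Write $\phi^*\mathcal O(1)=\mathcal O(\delta)$ with $\delta\in\N\Delta$, and put $\lambda=\omega(\delta)$. The image of $V^*$ in \eqref{sections} is $\bigoplus_{\eta\in\Pi}s^\eta V_{\delta-\eta}$ for a finite set $\Pi\subset\N\Sigma$. As there are no base points on the closed orbit, $0\in\Pi$. If $V$ is simple then $\Pi=\{0\}$. Let $\phi_\delta:M\to\PP(V_\delta^*)$ be the morphism defined by $V_\delta$.

The orbits $W\subset M$ correspond to the subsets $\Sigma_W\subset\Sigma$. The closure of $W$ is wonderful, with spherical roots $\Sigma_W$. Let $\Delta_W$ be its set of colors and $\delta_W$ the restriction of $\delta$, so that $\omega(\delta_W)=\lambda$. The colors moved by $S\cap\Sigma_W$ are the same for $W$ and for $M$, with the same values on $\Sigma_W$ and the same coefficients in $\delta_W$ and $\delta$ \cite[\S1 (13)]{Ga}.

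A subset of $\Delta_W$ is \emph{distinguished} if some linear combination of all its elements with positive coefficients is non-negative on $\Sigma_W$. Let $\Delta^*$ be the largest distinguished subset disjoint from $\Supp(\delta_W)$. The following statement gathers Lemma 2.4, Theorem 3.2, Remarks 3.3 and 3.8 and Corollaries 3.4 and 3.7 of \cite{Ga}. It rests on \cite{Lu}, \cite{Bra} and \cite{Lo}, and it holds for every $\delta\in\N\Delta$.

\begin{teo}[\cite{Ga}]\label{quot}
The map $W\to Z=\phi_\delta(W)$ factors through a homogeneous space $Z'$ with the following properties.
\begin{itemize}
\item[i)] $Z'$ has a wonderful completion. Its set of spherical roots $\Sigma'$ is the basis of the free monoid $\{\eta\in\N\Sigma_W: c(D,\eta)=0\ \ \forall D\in\Delta^*\}$. The lattice $\Lambda'=\Z\Sigma'$ is saturated in $\Z\Sigma$.
\item[ii)] Its set of colors is $\Delta'=\Delta_W\smallsetminus\Delta^*$, with $\Delta'(\alpha)=\Delta_W(\alpha)\smallsetminus\Delta^*$ and with the restricted pairing. We put $S'=\{\alpha\in S:\Delta'(\alpha)=\varnothing\}$.
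\item[iii)] $Z'\to Z$ is the quotient by a finite abelian group of equivariant automorphisms, with character group $\Lambda'/\Lambda_Z$. A basis of $\Lambda_Z$ is obtained from $\Sigma'$ by replacing $\gamma$ with $2\gamma$ in the following cases:
\begin{itemize}
\item[-] $\gamma$ is simple, and its two colors agree on $\Sigma'$ and have the same coefficient in $\delta_W$;
\item[-] $\gamma$ is of type $\sf b$ and its free vertex lies in $S'$;
\item[-] $\gamma$ is of type $\sf g$.
\end{itemize}
\end{itemize}
\end{teo}

We say that the roots $\gamma\in\Sigma'$ listed in iii) are \emph{doubled}. All properties of Section 1 apply to $\Sigma'$ and $\Delta'$, with $S'$ in place of $S^p$. Note that $S'\cap\Supp(\lambda)=\varnothing$ and $\Lambda'\cap\N\Sigma=\N\Sigma'$.

\begin{lem}\label{Q}
\begin{itemize}
\item[i)] If $\eta\in\N\Sigma_W$ and $c(D,\eta)\leq0$ for all $D\in\Delta_W\smallsetminus\Supp(\delta_W)$, then $\eta\in\N\Sigma'$.
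\item[ii)] A non-zero combination with non-negative coefficients of colors in $\Delta'\smallsetminus\Supp(\delta_W)$ is negative on some element of $\Sigma'$. In particular, a simple root orthogonal to $\lambda$ and to $\Lambda'$ lies in $S'$.
\item[iii)] Let $x,y\in\N\Sigma'$. If every summand of $y$ is a summand of $x$, then every element of $\Sigma'$ occurring in $y$ occurs in $x$.
\item[iv)] A root $\beta\in S\cap\Sigma_W$ which is not in $\Sigma'$ moves a color of $\Delta^*$. This applies to every simple summand $\beta\neq\tau$ of an element $\tau\in\Sigma'$.
\end{itemize}
\end{lem}

Here and below, the word summand always refers to $\Sigma$.

\begin{proof}
i) Some positive combination of $\Delta^*$ is non-negative on $\eta$, so every element of $\Delta^*$ vanishes on $\eta$.

ii) Otherwise we would have a non-empty distinguished subset of $\Delta'$ avoiding $\Supp(\delta_W)$. By \cite[Cor.~3.4]{Ga}, $Z'\to Z$ would not be finite.

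iii) For large $N$ we have $Nx-y\in\Lambda'\cap\N\Sigma=\N\Sigma'$.

iv) By (A), $\beta$ moves at most one color of $\Delta'$. If $\beta\in\Sigma'$ is a summand of $\tau\in\Sigma'$, then $\tau-\beta\in\N\Sigma'$, so $\tau=\beta$.
\end{proof}

\begin{prop}\label{lattice}
The set $\Pi_W=\Pi\cap\N\Sigma_W$ is contained in $\N\Sigma'$. The fibers of $p$ over the orbit $\phi(W)$ have cardinality $[\Lambda':\Lambda_Z+\Z\Pi_W]$.
\end{prop}

\begin{proof}
If $\eta\in\Pi_W$, then $\delta_W-\eta$ is globally generated, so $\eta\in\N\Sigma'$ by Lemma \ref{Q} i). The function $f_\eta=s^\eta s_{\delta-\eta}/s_\delta$ is a non-zero $B$-eigenvector in $\Bbbk(W)$ of weight $-\eta$, hence it lies in $\Bbbk(Z')$. The sections $s^\eta$ with $\eta\notin\N\Sigma_W$ vanish on $W$. Therefore $\Bbbk(\phi(W))$ is generated over $\Bbbk(Z)$ by the $G$-translates of the $f_\eta$ with $\eta\in\Pi_W$.

The Galois group of $Z'\to Z$ acts on a $B$-eigenvector of weight $\chi$, and on its $G$-translates, through the class of $\chi$ in $\Lambda'/\Lambda_Z$. So $\Bbbk(\phi(W))$ is the fixed field of the annihilator of $\Pi_W$, and $\Lambda_{\phi(W)}=\Lambda_Z+\Z\Pi_W$. The saturation of this lattice in $\Z\Sigma$ is $\Lambda'$.

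By \cite[Prop.~2.1, Cor.~2.5, Prop.~2.10]{Ga}, which hold for every module $V$, the fibers of $p$ over an orbit $O$ have cardinality equal to the index of $\Lambda_O$ in its saturation in $\Lambda_{G/H}=\Z\Sigma$. The claim follows.
\end{proof}

\section{Critical pairs.}

A \emph{tower} is a sequence $(\tau_0,\dots,\tau_k)$ as in Table \ref{towers}, where $R=\{\alpha_1,\dots,\alpha_r\}$ is any connected subdiagram of $S$, with any of its Bourbaki numberings. Let $G_R$ be the simply connected simple group with diagram $R$. The terms of a tower are the spherical roots of $G_R/L$, with $L$ given up to isogeny in the last column \cite{BP}. Their sum is the highest short root of $R$ in rows T7 and T8, and the highest root in the other rows.

\begin{table}[ht]
\caption{Towers.}\label{towers}
\footnotesize
\begin{tabular}{|l|l|l|l|l|}
\hline
 & $R$ & $\tau_0$ & $\tau_t$ \ $(1\leq t\leq k)$ & $L$\\
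\hline
T1 & ${\sf A}_{2k+1}$, $k\geq1$ & $\alpha_{k+1}$ & $\alpha_{k+1-t}+\alpha_{k+1+t}$ & $\mathrm S(\GL_{k+1}\times\GL_{k+1})$\\
T2 & ${\sf B}_r$, $r\geq3$, $k=1$ & $\alpha_1$ & $2\alpha_2+\dots+2\alpha_r$ & $\SO_2\times\SO_{2r-1}$\\
T3 & ${\sf C}_{k+1}$, $k\geq1$ & $\alpha_r$ & $2\alpha_{r-t}$ & $\GL_r$\\
T4 & ${\sf D}_r$, $r\geq4$, $k=1$ & $\alpha_1$ & $2\alpha_2+\dots+2\alpha_{r-2}+\alpha_{r-1}+\alpha_r$ & $\SO_2\times\SO_{2r-2}$\\
T5 & ${\sf D}_{2k+2}$, $k\geq2$ & $\alpha_r$ & $\alpha_{r-2t-1}+2\alpha_{r-2t}+\alpha_{r-2t+1}$ & $\GL_r$\\
T6 & ${\sf E}_7$, $k=2$ & $\alpha_7$ & $\tau_1=\alpha_2+\alpha_3+2\alpha_4+2\alpha_5+2\alpha_6$ & ${\sf E}_6\times\GL_1$\\
 & & & $\tau_2=2\alpha_1+\alpha_2+2\alpha_3+2\alpha_4+\alpha_5$ & \\
T7 & ${\sf C}_{2k+2}$, $k\geq1$ & $\alpha_{r-1}+\alpha_r$ & $\alpha_{r-2t-1}+2\alpha_{r-2t}+\alpha_{r-2t+1}$ & $\Sp_r\times\Sp_r$\\
T8 & ${\sf G}_2$, $k=0$ & $2\alpha_1+\alpha_2$ & & $\SL_3$\\
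T9 & ${\sf B}_{k+1}$, $k\geq2$ even & $\alpha_r$ & $\alpha_{r-t}+\alpha_{r-t+1}$ & $\GL_r$\\
\hline
\end{tabular}
\end{table}

\begin{dfn}\label{critical}
Let $x\in\N\Sigma$ and let $\sigma$ be a summand of $x$. The pair $(x,\sigma)$ is \emph{critical} for $\delta$ if it is of one of the following three kinds.
\begin{itemize}
\item[(I)] $x=\sigma$ is a simple root whose two colors have the same non-zero coefficient in $\delta$.
\item[(II)] $x=\alpha_1+\dots+\alpha_r$ has support of type ${\sf B}_r$, $r\geq2$, the support of $\sigma$ contains $\alpha_r$, and:
\begin{itemize}
\item[a)] $\alpha_r\notin\Supp(\lambda)$;
\item[b)] the colors moved by the simple summands of $x$ other than $\alpha_1$ vanish on $x$;
\item[c)] some color in $\Delta(\alpha_1)\cap\Supp(\delta)$ is positive on $x$.
\end{itemize}
\item[(III)] $x=\tau_0+\dots+\tau_k$ for a tower whose terms lie in $\N\Sigma$, and:
\begin{itemize}
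\item[a)] $\Supp(\lambda)\cap R$ is the set of heads of $x$;
\item[b)] every simple summand $\beta\neq\tau_0$ of $x$ moves a color which is not in $\Supp(\delta)$ and vanishes on $\tau_0,\dots,\tau_k$;
\item[c)] if $\tau_0$ is simple, its two colors agree on $\tau_0,\dots,\tau_k$.
\end{itemize}
Here $\sigma=\tau_0$ if $\tau_0$ is simple. In rows T7 and T8, $\sigma$ is the summand whose support contains the long simple root of $R$.
\end{itemize}
\end{dfn}

In every case $\sigma$ occurs in $x$ with coefficient one. In row T9 this is because b) excludes simple summands other than $\tau_0$, so that all the $\tau_t$ lie in $\Sigma$. In the other cases the support of $\sigma$ contains a simple root which has coefficient one in $x$.

In the next two lemmas $(x,\sigma)$ is a critical pair and $W$ is the orbit such that $\Sigma_W$ is the set of summands of $x$.

\begin{lem}\label{suffII}
If $(x,\sigma)$ is of kind {\rm(II)}, then $x\in\N\Sigma'$ and $\sigma$ is a summand of a doubled root.
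\end{lem}

\begin{proof}
By b) and (A), exactly one color of $W$ is positive on $x$, and it is moved by $\alpha_1$. By c) it lies in $\Supp(\delta_W)$. So $x\in\N\Sigma'$ by Lemma \ref{Q} i). Let $\gamma\in\Sigma'$ be the element occurring in $x$ whose support contains $\alpha_r$. It has $\sigma$ as a summand, and we show that it is doubled.

The summands of $x$ have disjoint supports. None is of type $\sf aa$. Indeed, take such a summand $\alpha_i+\alpha_j$, $i<j$, with $i$ minimal. Then $\alpha_i^\vee$ and $\alpha_j^\vee$ differ on $x$ if $i=1$, and on the summand containing $\alpha_{i-1}$ if $i>1$, against ($\Sigma$2). Hence the summands $\rho_1,\dots,\rho_m=\sigma$ are sums over consecutive intervals of $\alpha_1,\dots,\alpha_r$.

Put $y_i=\rho_i+\dots+\rho_m$. We prove by induction on $i<m$ that
\begin{equation}\label{peel}
\text{the colors moved by the simple $\rho_j$ with $j>i$ vanish on $y_i$.}
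\end{equation}
For $i=1$ this is b). Assume it for some $i\leq m-2$, and suppose that a color $D\in\Delta(\rho_j)$, $j>i$, is positive on $\rho_i$. Then $\rho_i$ is simple and moves $D$. Its other color $D'$ satisfies $c(D',y_i)=\pair{\rho_i}{y_i}=1$. By \eqref{peel}, $D'$ is moved by no $\rho_l$ with $l>i$, so it is non-positive on them. Since $c(D',\rho_i)=1$, it vanishes on them. This gives $1=c(D,\rho_j)=\pair{\rho_i}{\rho_j}\leq0$, a contradiction. So for $j\geq i+2$ the two colors of a simple $\rho_j$ are non-positive on $\rho_i$. Their sum vanishes on $\rho_i$, hence both do, and \eqref{peel} follows for $i+1$.

If $\rho_m=\alpha_r$, its two colors agree on $y_1,\dots,y_m$, hence on $\Sigma_W$. Both have coefficient zero by a). So if $\alpha_r\in\Sigma'$, then $\gamma=\alpha_r$ is doubled.

Suppose that $\alpha_r\notin\Sigma'$. Then $\alpha_r$ is orthogonal to $\Lambda'$: if $\rho_m=\alpha_r$ this follows from Lemma \ref{Q} iv), and otherwise $\alpha_r$ is orthogonal to every $\rho_i$. Thus $\alpha_r\in S'$ by Lemma \ref{Q} ii). The root $\gamma$ has coefficients at most one, contains $\alpha_r$ in its support and is orthogonal to it. So $\gamma$ is of type $\sf b$, and it is doubled.
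\end{proof}

\begin{lem}\label{suffIII}
If $(x,\sigma)$ is of kind {\rm(III)}, then $x\in\N\Sigma'$ and $\tau_0$ is a doubled element of $\Sigma'$.
\end{lem}

\begin{proof}
Let $U$ be the rational span of $\tau_0,\dots,\tau_k$. By (A), b) and c), a color of $W$ moved by $\beta\in S$ restricts on $U$ to a non-negative multiple of $\beta^\vee$. A head of $x$ moves exactly one color which is non-zero on $U$. By a) and b), these colors lie in $\Supp(\delta_W)$, and no other color moved by $R$ does.

\emph{Step 1: every $\tau_t$ lies in $\N\Sigma'$.} In each row of Table \ref{towers}, the coroots of $R$ have exactly $k+1$ distinct non-zero restrictions to $U$. These span $U^*$, so they form a basis. Choose an integral combination $y$ of the $\tau_t$ on which they are all negative. For large $N$, the element $z=Nx+y$ is a positive combination of the $\tau_t$ and satisfies the hypothesis of Lemma \ref{Q} i). Moreover, a color outside $\Supp(\delta_W)$ vanishes on $z$ only if it vanishes on $U$. For colors moved by $R$ this follows from the choice of $y$, and the other colors are non-positive on every $\tau_t$. So $\Delta^*$ vanishes on $U$.

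\emph{Step 2: $\Lambda'$ spans $U$.} In rows T3 and T9 we have $U=\Q R$ and there is nothing to prove. Consider the other rows, where $\pair\beta x=1$ for each head $\beta$ of $x$. Only in row T1 are there two heads, and they move the same color of $\Supp(\delta_W)$. This is ($\Sigma$2) if $\tau_k=\alpha_1+\alpha_r$ lies in $\Sigma$. Otherwise $\alpha_1,\alpha_r\in\Sigma_W$, and it follows from (A), because the color in question has value $2$ on $\tau_k$. So exactly one color $D$ moved by $R$ lies in $\Supp(\delta_W)$. It has value $1$ on $x$, and the other colors moved by $R$ vanish on $x$.

Localize the wonderful completion of $Z'$ at $R$ \cite[\S1.2]{BL}. We get a wonderful $G_R$-variety $M_R$ with spherical roots $\Sigma'$ and colors $\bigcup_{\beta\in R}\Delta'(\beta)$. In $\Pic(M_R)$ we have $x=D$. Thus $V_D$ is the self-dual simple $G_R$-module $V(x)$ of highest weight $x$, and $V_D\oplus\Bbbk s^x$ defines a morphism $M_R\to\PP(V(x)\oplus\Bbbk)$.

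By Lemma \ref{Q} iii) all elements of $\Sigma'$ occur in $x$, so $s^x$ vanishes exactly on the boundary. The open orbit of $M_R$ is therefore the preimage of the affine chart $V(x)$. It maps properly onto an orbit $G_R\,h\subset V(x)$, which is then closed, and $h\neq0$. Let $L$ be the stabilizer of $h$. By Lemma \ref{Q} ii), every non-empty distinguished set of colors of $M_R$ contains $D$. By Theorem \ref{quot} applied to $M_R$ and $D$, the generic stabilizer of $M_R$ has finite index in $L$. So $G_R/L$ is spherical, and its weight lattice has finite index in $\Lambda'$. It remains to show that its rank is at most $k+1$. We use Kr\"amer's list of the reductive spherical subgroups of simple groups \cite{Kr}; their spherical roots are given in \cite[\S3]{BP}.

In rows T1, T2, T4, T5 and T6, $V(x)$ is the adjoint module. So $h$ is semisimple and $L$ is a proper Levi subgroup. The list leaves the following possibilities.
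\begin{itemize}
\item[-] T1: $L=\mathrm S(\GL_a\times\GL_b)$ with $a+b=2k+2$. The rank is $\min(a,b)\leq k+1$.
\item[-] T2: $L$ is $\SO_2\times\SO_{2r-1}$, with rank $2$, or $\GL_r$. In the second case, $L$ being connected, $\Sigma'$ would consist of $\alpha_r$ and the $\alpha_i+\alpha_{i+1}$. This contradicts $\alpha_1\in\N\Sigma'$.
\item[-] T4, T5: $L$ is $\SO_2\times\SO_{2r-2}$, with rank $2$, or $\GL_r$, with rank $\lfloor r/2\rfloor$. This settles T5, and T4 for $r=4$. For $r\geq5$ the weight lattice in the case of $\GL_r$ is orthogonal to $\alpha_1$, which is impossible in row T4.
\item[-] T6: $L$ is of type ${\sf E}_6\times\GL_1$, and the rank is $3$.
\end{itemize}
In row T7, $h$ is a semisimple traceless self-adjoint operator on the symplectic space $\Bbbk^{2r}$, and $L$ is the product of the symplectic groups of its eigenspaces. By the list, $L=\Sp_{2a}\times\Sp_{2b}$ with $a+b=r$, and the rank is $\min(a,b)\leq k+1$. In row T8, $h$ is a non-isotropic vector of $\Bbbk^7$, so $L=\SL_3$ and the rank is $1$.

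\emph{Step 3.} If $\tau_0$ is simple, it lies in $\Sigma'$ by Step 1, and it is doubled by a), c) and Step 2. In rows T7 and T8, the elements of $U$ supported on $\Supp_S(\tau_0)$ are multiples of $\tau_0$, so $\tau_0\in\Sigma'$. In row T8 it is of type $\sf g$. In row T7 it is of type $\sf b$, and its free vertex $\alpha_{r-1}$ is orthogonal to $U$ and to $\lambda$, hence lies in $S'$.
\end{proof}

\begin{prop}\label{suff}
Let $(x,\sigma)$ be a critical pair and let $W$ be the orbit such that $\Sigma_W$ is the set of summands of $x$. Then the coefficient of $\sigma$ modulo $2$ defines a non-zero homomorphism $\Lambda'/\Lambda_Z\to\Z/2\Z$.
\end{prop}

\begin{proof}
We have $x\in\N\Sigma'$, and $\sigma$ is a summand of a doubled root $\gamma$. For kind (I) this follows from Lemma \ref{Q} i), and for the other kinds from the two lemmas above. All elements of $\Sigma'$ occur in $x$, by Lemma \ref{Q} iii), and $\sigma$ has coefficient one in $x$. So the coefficient of $\sigma$ is one in $\gamma$ and zero in the other elements of $\Sigma'$.
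\end{proof}

\section{The origin of a doubled root.}

In this section $W$ is any orbit of $M$ and $\gamma\in\Sigma'$ is doubled. The properties of Section 1 are applied to $\Sigma'$, and colors are taken in $\Delta'$ unless stated otherwise. We say that a critical pair $(x,\sigma)$ \emph{lies over} $\gamma$ if $\sigma$ is a summand of $\gamma$ and
\[
x=\gamma+\tau_1+\dots+\tau_k,\qquad k\geq0,
\]
where $\tau_1,\dots,\tau_k\in\Sigma'$ are not doubled. We will show that such a pair always exists.

\begin{oss}\label{check}
The conditions of Definition \ref{critical} can be checked on $Z'$. If all terms of a tower lie in $\Sigma'$, then (III b) holds by Lemma \ref{Q} iv). If $x=\alpha_1+\dots+\alpha_r\in\N\Sigma'$, then (II b) holds as soon as the colors of $\Delta'$ moved by $\alpha_2,\dots,\alpha_r$ vanish on $x$, since $\Delta^*$ vanishes on $x$. Finally, (II c) holds as soon as some color in $\Delta'(\alpha_1)\cap\Supp(\delta_W)$ is positive on $x$. Indeed, if $\alpha_1\in\Sigma$, then it is a summand of $x$ by (C1), and it moves the same colors in $W$ and in $M$. Otherwise it moves a single color in $M$, and $\alpha_1\in\Supp(\lambda)$.
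\end{oss}

\begin{lem}\label{start}
If the head of $\gamma$ lies in $\Supp(\lambda)$, then there is a critical pair over $\gamma$. This is always the case if $\gamma$ is supported on a component of type ${\sf G}_2$.
\end{lem}

\begin{proof}
For the first claim take $x=\gamma$. The three cases of Theorem \ref{quot} iii) give kind (I), kind (II) and row T8 of kind (III) respectively.

Suppose that $\gamma$ is supported on ${\sf G}_2$ and its head $\alpha$ is not in $\Supp(\lambda)$. By Lemma \ref{Q} ii), some $\tau\in\Sigma'$ has $\pair\alpha\tau<0$. If $\gamma$ is of type $\sf g$, then $\tau$ is orthogonal to $\alpha_2$. Its component in ${\sf G}_2$ is then a non-negative multiple of $\gamma$, a contradiction. If $\gamma=\alpha$, then $\pair\alpha\tau$ is even, and Table \ref{roots} gives $\tau=2\beta$, where $\beta$ is the other simple root of ${\sf G}_2$. But $\pair\beta\gamma$ is odd, against ($\Sigma$1).
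\end{proof}

Until Proposition \ref{nec} we assume that the head of $\gamma$ is not in $\Supp(\lambda)$. Then no vertex of $\Supp_S(\gamma)$ lies in $\Supp(\lambda)$, and the component of $S$ containing it is not of type ${\sf G}_2$. We distinguish two cases.

\emph{Case 1.} Either $\gamma$ is the short end of a double link, or $\gamma$ is of type $\sf b$ and the component is of type ${\sf B}_n$, $n\geq 2$, or ${\sf F}_4$.

\emph{Case 2.} Either $\gamma$ is any other simple root, or $\gamma$ is of type $\sf b$ and the component is of type ${\sf C}_n$, $n\geq3$.

\medskip

We begin with Case 1. Let $a_1$ be the short end of the double link and $a_2,a_3,\dots$ the long simple roots of the component, in order of distance from $a_1$. Let $a_0$ be the short neighbor of $a_1$, if there is one. Put $\varepsilon_j=a_1+\dots+a_j$, so that $\gamma=\varepsilon_s$ for some $s\geq1$. For a given $\tau\in\Sigma'$, let $m_j$ be the coefficient of $a_j$ in $\tau$, with $m_j=0$ if $a_j$ does not exist.

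\begin{lem}\label{next}
In Case 1, the following hold.
\begin{itemize}
\item[i)] Every $\tau\in\Sigma'$ has $m_0=0$. Hence $\pair{\varepsilon_j}\tau=2(m_j-m_{j+1})$.
\item[ii)] If $\varepsilon_j\in\Lambda'$, there is at most one $\tau\in\Sigma'$ with $m_j=0<m_{j+1}$. It has the form $a_{j+1}+\dots+a_l$.
\end{itemize}
\end{lem}

\begin{proof}
i) Since $\gamma$ is doubled, $\pair{a_1}\tau=2m_1-2m_2-m_0$ is even. Suppose that $m_0>0$. As $\pair{a_0}\gamma=-1$, we have $a_0\notin S'$ and $\tau\neq2a_0$. So $a_0$ is a short head of $\tau$ with even coefficient. Then either $\tau$ is of type $\sf f$, or the component is of type $\sf C$, $\gamma=a_1$ and $\tau$ is of type $\sf c$ or $\sf d$. In each case (S) puts the head of $\gamma$ in $S'$, which is absurd. The formula follows from $\varepsilon_j^\vee=a_1^\vee+2a_2^\vee+\dots+2a_j^\vee$.

ii) As $\pair{a_{j+1}}{\varepsilon_j}=-1$, we have $a_{j+1}\notin S'$ and $\tau\neq2a_{j+1}$. If $\tau=a_{j+1}+\beta$ were of type $\sf aa$, then $\pair\beta{\varepsilon_j}=-1$ by ($\Sigma$2), so $\beta=a_0$, against i). Hence $\Supp_S(\tau)$ is of type $\sf A$ with an end outside $S'$, and $\tau=a_{j+1}+\dots+a_l$. Suppose that a longer root $a_{j+1}+\dots+a_{l'}$ lies in $\Sigma'$ as well. If $l=j+1$, this contradicts (C1). If $l>j+1$, then (S) puts the head $a_l$ of $\tau$ in $S'$.
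\end{proof}

\begin{lem}\label{model}
In Case 1, suppose that $\gamma=a_1$ and $a_1+a_2\in\Sigma'$. Then there is a critical pair over $\gamma$.
\end{lem}

\begin{proof}
Put $\sigma_i=a_{i-1}+a_i$, and let $q$ be maximal such that $\sigma_2,\dots,\sigma_q\in\Sigma'$. None of these roots is doubled, and $\varepsilon_1,\dots,\varepsilon_q\in\N\Sigma'$.

We claim that $a_1,\sigma_2,\dots,\sigma_q$ are the only elements of $\Sigma'$ whose support meets $\{a_1,\dots,a_q\}$. Let $\tau$ be such an element and let $j$ be minimal with $m_j>0$. If $j=1$ and $\tau\neq a_1$, then $a_1$ is free in $\tau$ by (C1), and $\tau=\sigma_2$ because $a_2\notin S'$. If $1<j<q$, then $\tau=\sigma_{j+1}$ by Lemma \ref{next}. If $j=q$, then $\tau=a_q+\dots+a_l$. Here $l=q$ contradicts (C1), and $l=q+1$ contradicts the choice of $q$. If $l>q+1$, then $a_{q+1}\in S'$, although it is not orthogonal to $\sigma_q$. This proves the claim.

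It follows that $\varepsilon_{q-1}^\vee$ is non-negative on $\Sigma'$. It is a positive combination of the colors moved by $a_1,\dots,a_{q-1}$. By Lemma \ref{Q} ii), $\Supp(\lambda)$ contains some $a_j$ with $2\leq j\leq q-1$.

The color or colors moved by $a_i$, for $1\leq i\leq q$, are positive multiples of $a_i^\vee$ on $\Sigma'$. So if $\Supp(\lambda)$ contains some $a_j$ with $j\leq q$ odd, then $\varepsilon_j=\gamma+\sigma_3+\sigma_5+\dots+\sigma_j$ gives a critical pair of kind (II), by Remark \ref{check}. Otherwise, let $j\geq2$ be minimal with $a_j\in\Supp(\lambda)$. Then $j$ is even, $j+1\leq q$ and $a_{j+1}\notin\Supp(\lambda)$. The sequence $(\gamma,\sigma_2,\dots,\sigma_{j+1})$ is a tower of row T9 whose sum has head $a_j$, and it gives a critical pair of kind (III).
\end{proof}

\begin{lem}\label{chain}
In Case 1 there is always a critical pair over $\gamma$.
\end{lem}

\begin{proof}
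We may exclude the situation of Lemma \ref{model}. Call a sequence $\tau_0=\gamma,\tau_1,\dots,\tau_t$ in $\Sigma'$ \emph{regular} if, for each $i\leq t$, the sum $x_i=\tau_0+\dots+\tau_i$ equals some $\varepsilon_{j_i}$ and the colors moved by $a_1,\dots,a_{j_i-1}$ vanish on $x_i$. The sequence consisting of $\gamma$ alone is regular. Take a regular sequence of maximal length.

We attach to each $i\leq t$ a color $E_i$ moved by $a_{j_i}$. If $i=0$ or $\tau_i$ is not simple, take any color moved by $a_{j_i}$. On $\Sigma'$ it equals $a_{j_i}^\vee$, or $a_1^\vee/2$ when $j_i=1$. If $i\geq1$ and $\tau_i$ is simple, the values of its two colors on $x_i$ add up to $1$. Let $E_i$ be the one which is positive on $x_i$, and $F_i$ the other. By regularity $E_i$ is not moved by $a_1,\dots,a_{j_i-1}$, so it is non-positive on $\tau_0,\dots,\tau_{i-1}$. As $c(E_i,\tau_i)=1$, it vanishes on them. Altogether,
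\begin{equation}\label{EF}
c(E_i,x_l)=\begin{cases}1&\text{if }l=i,\\0&\text{if }l\neq i,\end{cases}
\qquad c(F_i,x_{i-1})=-1,\qquad c(F_i,x_l)=0\ \text{ for }l\geq i.
\end{equation}
A color which is positive on $x_i$ is moved by a root of $\Supp_S(x_i)$, hence by $a_{j_i}$. So it agrees with $E_i$ on $\Sigma'$. Together with (A) and \eqref{EF}, this gives:
\begin{itemize}
\item[($*$)] if a simple root $\tau\in\Sigma'$ moves $F_i$ and is orthogonal to $x_{i-1}$, then its other color agrees with $E_{i-1}$ on $\Sigma'$.
\end{itemize}

The roots $\tau_1,\dots,\tau_t$ are of type $\sf a$. They are not doubled, since $\pair{\tau_i}{x_{i-1}}=-1$ is odd. If some $E_i$ lies in $\Supp(\delta_W)$, then $i\geq1$ and $x_i$ gives a critical pair of kind (II) over $\gamma$, by Remark \ref{check}. So suppose that no $E_i$ lies in $\Supp(\delta_W)$. By Lemma \ref{Q} ii), there is $\tau\in\Sigma'$ with
\begin{equation}\label{negative}
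c(E_0,\tau)+\dots+c(E_t,\tau)<0.
\end{equation}
By \eqref{EF}, $\tau$ is none of the $\tau_i$. We will reach a contradiction by showing that $\tau_0,\dots,\tau_t,\tau$ is regular.

\emph{Step 1: $m_{j_t}=0<m_{j_t+1}$.} Take any $i$ with $c(E_i,\tau)<0$ and put $v=j_i$. By (C1) or (C2), $m_v=0$. If $m_{v+1}>0$, then $i=t$ by the uniqueness in Lemma \ref{next} ii), and we are done. So it is enough to prove that $m_{v+1}=0$ implies
\begin{equation}\label{cancel}
i\geq1,\qquad c(E_i,\tau)=-1,\qquad c(E_{i-1},\tau)=1.
\end{equation}
Indeed, \eqref{negative} cannot hold if each of its negative terms is cancelled by the preceding one. Assume then that $m_v=m_{v+1}=0$.

If $i=0$, orthogonality to $a_1,\dots,a_{s-1}\in S'$ gives $m_1=\dots=m_s=0$. Then $c(E_0,\tau)=0$, contrary to the choice of $i$. So $i\geq1$.

Suppose that $\tau_i=a_v$. By (N), $(x_{i-1},\tau)\leq0$, that is, $m_{v-1}\leq m_v=0$. So $\tau$ is orthogonal to $a_v$ and to $x_{i-1}$, and $c(F_i,\tau)=-c(E_i,\tau)>0$. By (A) this value is $1$, and $\tau$ is simple and moves $F_i$. Now \eqref{cancel} follows from ($*$).

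Suppose that $\tau_i=a_u+\dots+a_v$ with $u<v$. Then $m_{v-1}=-c(E_i,\tau)>0$. Orthogonality to $a_{u+1},\dots,a_{v-1}\in S'$ gives $m_u=(v-u)m_{v-1}$, and $(\tau_i,\tau)\leq0$ gives $m_{u-1}\geq m_u$. So $\Supp_S(\tau)$ contains the adjacent vertices $a_{u-1}$ and $a_u$. They are not in $S'$, being heads of $\tau_{i-1}$ and $\tau_i$, and $a_u$ is long. By Table \ref{roots}, $\tau=a_{u-1}+a_u$, whence $m_{v-1}=1$. We have $u>2$, because the situation of Lemma \ref{model} is excluded. So $a_{u-1}$ is a head of $\tau$, and $\tau_{i-1}$ is not simple by (C1). Therefore $c(E_{i-1},\tau)=\pair{a_{u-1}}\tau=1$, which proves \eqref{cancel}.

\emph{Step 2.} By Lemma \ref{next} ii), $\tau=a_{j_t+1}+\dots+a_l$. It is orthogonal to $x_0,\dots,x_{t-1}$, and $\pair\tau{x_t}=-1$. Suppose that some $F_i$ is positive on $\tau$. Then $\tau$ is simple and moves $F_i$. By ($*$) and \eqref{EF} we get $\pair\tau{x_t}=c(F_i,x_t)+c(E_{i-1},x_t)=0$, which is false. So $c(F_i,\tau)\leq0$ whenever $F_i$ is defined. By (A) it follows that $c(E_i,\tau)\geq0$ for $i<t$, and $c(E_t,\tau)\geq-1$. By \eqref{negative} these are all equalities, and then $c(F_i,\tau)=0$.

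Thus all the $E_i$ and $F_i$ vanish on $x_t+\tau=\varepsilon_l$. The other colors moved by $a_1,\dots,a_{l-1}$ are multiples of the corresponding coroots, so they vanish on $\varepsilon_l$ too. The extended sequence is regular, which contradicts maximality.
\end{proof}

We turn to Case 2. For $\tau,\tau'\in\Sigma'$, write $\tau\to\tau'$ if $\pair\beta{\tau'}<0$ for some head $\beta$ of $\tau$.

\begin{lem}\label{paths}
In Case 2, let $\gamma=\tau_0\to\tau_1\to\dots\to\tau_k$, with $k\geq1$, be a shortest path from $\gamma$ to $\tau_k$. Then it is a tower of one of the rows {\rm T1--T7}.
\end{lem}

\begin{proof}
We use induction on $k$. If $\gamma$ is of type $\sf b$, we start from $\gamma$ alone, regarded as the case $k=0$ of row T7.

If $\gamma=\alpha$ is simple, we start from $k=1$. Every neighbor $\beta$ of $\alpha$ has $\pair\alpha\beta=-1$ and lies outside $S'$. The number $\pair\alpha{\tau_1}$ is even and negative, and $\alpha\notin\Supp_S(\tau_1)$. If $\tau_1$ is of type $\sf aa$, both its vertices are therefore adjacent to $\alpha$. By ($\Sigma$2) the two links are alike, hence simple, and we get row T1. Otherwise $\Supp_S(\tau_1)$ is connected and contains exactly one neighbor $\beta$ of $\alpha$. This is a head with even coefficient. In types $\sf c$ and $\sf f$ the head has no neighbor outside the support. Type $\sf 2a$ gives row T3 by ($\Sigma$1), and types $\sf 2b$ and $\sf d$ give rows T2 and T4.

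Now let $\tau_0,\dots,\tau_t$ be a tower with support $R$, and put $\tau=\tau_{t+1}$. Call \emph{white} the heads of $\tau_0,\dots,\tau_t$, and \emph{black} the other vertices of $R$. Black vertices lie in $S'$, so they are orthogonal to $\tau$.

We claim that $\Supp_S(\tau)$ contains no white vertex. For the heads of $\tau_t$ this follows from (C2) and ($\Sigma$2). Let $\beta$ be a head of $\tau_i$ with $i<t$. Then $\pair\beta\tau\geq0$, because the path is shortest. This number is a positive multiple of $(\tau_i,\tau)$, so it vanishes by (N). Hence, if $\beta\in\Supp_S(\tau)$, then $\beta$ is free in $\tau$. In that case $\Supp_S(\tau)$ is connected, contains a double link and avoids the heads of $\tau_t$. In rows T4, T5 and T6 the component has no double link. In rows T1 and T2 the heads of $\tau_t$ separate $\beta$ from the double link. In rows T3 and T7 the long end of the double link is the head of $\tau_0$, which would then be free in $\tau$ too, although it is long. This proves the claim.

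Since Cartan matrices are non-degenerate, it follows that $\Supp_S(\tau)$ avoids every connected set of black vertices all of whose other neighbors are white. On the other hand, $\Supp_S(\tau)$ contains a neighbor of each head of $\tau_t$. If it contains a black vertex, then it is connected. We go through the rows.
\begin{itemize}
\item[-] T1. The support of $\tau$ avoids $R$ and contains a neighbor of each of its two ends. So it is disconnected and $\tau$ is of type $\sf aa$. By ($\Sigma$2), applied to $\tau$ and to $\tau_t$, the two new links are alike, hence simple. We get row T1 again.
\item[-] T2. The support of $\tau$ contains $\alpha_3$, so some black vertex has a neighbor outside $R$. Then the component is ${\sf F}_4$, $r=3$ and $\tau$ is a multiple of $\alpha_3+2\alpha_4$. This is not in Table \ref{roots}.
\item[-] T3. The support of $\tau$ avoids $R$ and has as an end the neighbor $\beta\notin R$ of $\alpha_1$. We have $\beta\notin S'$, and its coefficient is even by ($\Sigma$1). So $\tau=2\beta$ and we get row T3 again.
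\item[-] T5, T7. The head of $\tau_t$ is $\alpha_2$, and $\alpha_1$ is its only neighbor which can lie in $\Supp_S(\tau)$. So $\Supp_S(\tau)$ is of type $\sf A$, with end $\alpha_1$. By (C3) we get the same row again.
\item[-] T4 with $r=4$. Up to symmetry, $\Supp_S(\tau)$ is of type $\sf A$, with end $\alpha_3$. By (C3) we get row T5 with $k=2$.
\item[-] T4 with $r\geq5$. The support of $\tau$ contains $\alpha_3$, hence all the black vertices $\alpha_3,\dots,\alpha_r$. One of $\alpha_{r-1},\alpha_r$, say $\alpha_r$, is an end of $S$. Let $n_j$ be the coefficient of $\alpha_j$ in $\tau$. By (C3), $\tau$ is of type $\sf d$ and $n_r=1$; in particular all $n_j\leq2$. Orthogonality gives $n_{r-2}=2$, then $n_{r-3}+n_{r-1}=3$, and $n_j=(j-2)n_3$ for $2\leq j\leq r-2$. This forces $r=6$ and $(n_3,n_4,n_5,n_6)=(1,2,2,1)$. Orthogonality to $\alpha_5$ requires a neighbor $\beta\notin R$ of $\alpha_5$ with coefficient $2$. Then $R\cup\{\beta\}$ is of type ${\sf E}_7$ and $\beta$ is an end of $S$. We get row T6.
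\item[-] T6. The only neighbor of the head $\alpha_1$ belongs to the black set $\{\alpha_2,\dots,\alpha_5\}$, whose other neighbors are white. So $\tau$ does not exist.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{nec}
For every orbit $W\subset M$ and every doubled root $\gamma\in\Sigma'$, there is a critical pair over $\gamma$.
\end{prop}

\begin{proof}
By Lemmas \ref{start} and \ref{chain}, only Case 2 remains. Let $\mathcal T\subset\Sigma'$ consist of $\gamma$ and of the roots which can be reached from it by a path. Let $R_{\mathcal T}$ be the union of their supports. By Lemma \ref{paths}, each vertex of $R_{\mathcal T}$ lies in $S'$ or is a head of an element of $\mathcal T$.

Consider the sum of the positive coroots of $R_{\mathcal T}$. On $\Sigma'$ it is a positive combination of the colors moved by these heads. It is positive on $\mathcal T$, and it is non-negative on $\Sigma'\smallsetminus\mathcal T$ by the definition of $\mathcal T$. By Lemma \ref{Q} ii), some element of $\mathcal T$ has a head in $\Supp(\lambda)$.

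Take a path $\gamma=\tau_0\to\dots\to\tau_k$ of minimal length ending at such an element. Then $k\geq1$, and the path is a tower by Lemma \ref{paths}. The heads of its sum are those of $\tau_k$. So (III a) holds by minimality, together with ($\Sigma$2) in row T1. Condition (III b) holds by Remark \ref{check}, and (III c) holds because $\gamma$ is doubled. Finally $\tau_1,\dots,\tau_k$ are of type $\sf aa$, $\sf 2a$, $\sf 2b$ or $\sf d$, so they are not doubled.
\end{proof}

\section{The criterion of bijectivity.}

\begin{teo}\label{main}
Let $V$ be a finite dimensional $G$-module and $X\subset\PP(V)$ the closure of an orbit $G/H$. Assume that $H$ is wonderful and contains the center of $G$, and that $X$ has only one closed orbit. Define $\delta$ and $\Pi$ as in Section \ref{fibers}. Then the following are equivalent.
\begin{itemize}
\item[i)] The normalization $p:\wt X\to X$ is bijective.
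\item[ii)] For every critical pair $(x,\sigma)$ there is $\eta\in\Pi$ such that all summands of $\eta$ are summands of $x$ and the coefficient of $\sigma$ in $\eta$ is odd.
\end{itemize}
\end{teo}

\begin{proof}
By Proposition \ref{lattice}, i) holds if and only if $\Pi_W$ generates $\Lambda'/\Lambda_Z$ for every orbit $W\subset M$. By Proposition \ref{suff}, this implies ii).

Assume ii). Let $W$ be any orbit and let $\gamma\in\Sigma'$ be doubled. By Proposition \ref{nec} there is a critical pair $(x,\sigma)$ over $\gamma$, with $x=\gamma+\tau_1+\dots+\tau_k$. Choose $\eta$ as in ii). Then $\eta\in\Pi_W\subset\N\Sigma'$, and Lemma \ref{Q} iii) gives $\eta=b\gamma+b_1\tau_1+\dots+b_k\tau_k$. Since $\sigma$ is a summand of $\gamma$ and has coefficient one in $x$, its coefficient in $\eta$ is $b$. So $b$ is odd. As $2\gamma,\tau_1,\dots,\tau_k\in\Lambda_Z$, we get $\eta\equiv\gamma$ modulo $\Lambda_Z$. The doubled roots generate $\Lambda'/\Lambda_Z$, hence so does $\Pi_W$.
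\end{proof}

If $V$ is simple, the assumptions hold for every spherical orbit and $\Pi=\{0\}$. This gives the theorem stated in the introduction.

\begin{cor}\label{simple}
Let $X$ be the closure of a spherical orbit in the projective space of a simple module. Then $p:\wt X\to X$ is bijective if and only if $\delta$ has no critical pair.
\end{cor}

Row T9 may be omitted in this corollary, since in that row $\alpha_2+\dots+\alpha_r$ already gives a critical pair of kind (II).

\begin{cor}\label{cases}
Let $V$ be simple.
\begin{itemize}
\item[i)] If $G$ is simply laced, the only obstructions to bijectivity are those of kind {\rm(I)} and the towers {\rm T1}, {\rm T4}, {\rm T5} and {\rm T6}.
\item[ii)] Fix $M$. If no $\alpha\in S\cap\Sigma$ moves two colors with the same non-zero coefficient in $\delta$, then the bijectivity of $p$ depends only on $\Supp(\delta)$.
\item[iii)] If $M$ is strict, $p$ fails to be bijective exactly in the following two cases. The first is that $\N\Sigma$ contains a root $\alpha_1+\dots+\alpha_r$ with support of type ${\sf B}_r$, where $\alpha_1\in\Supp(\lambda)$ and $\alpha_r\notin\Supp(\lambda)$. The second is that $\N\Sigma$ contains the terms of a tower {\rm T7} with $\Supp(\lambda)\cap R=\{\alpha_2\}$.
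\end{itemize}
\end{cor}

\begin{proof}
Claims i) and ii) are read from Definition \ref{critical}. A strict wonderful variety has no simple spherical root and none of type $\sf g$ \cite[\S1 (15)]{Ga}. This excludes kind (I) and all rows except T7, and it makes the conditions on simple summands empty.
\end{proof}

Claim iii) is another form of \cite[Thm.~5.9]{Ga}. The next example is not covered by \cite[Cor.~6.4]{Ga}. It shows that two isomorphic orbits in the same projective space can behave differently, even when there is no obstruction of kind (I).

\begin{ex}
Let $G=\SL_5$. By \cite{Lu} there is a wonderful variety with $\Sigma=S$ and with the following seven colors, written as vectors of values on $\alpha_1,\dots,\alpha_4$:
\begin{gather*}
D=(1,-1,1,0),\qquad D_1=(1,0,-1,0),\qquad D_3=(-1,0,1,-1),\\
D_2^+=(-1,1,0,0),\quad D_2^-=(0,1,-1,0),\quad D_4^+=(0,0,0,1),\quad D_4^-=(0,0,-1,1).
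\end{gather*}
All colors other than $D$ and $D_4^+$ are negative on $2\alpha_1+\alpha_2+3\alpha_3+2\alpha_4$. So every non-empty distinguished set contains $D$ or $D_4^+$. No two colors agree on $\Sigma$. By Theorem \ref{quot}, both divisors
\[
\delta=3D+D_4^+,\qquad\qquad\delta'=2D+D_1+D_3+D_4^+
\]
embed the open orbit, and both have weight $3\omega_1+3\omega_3+\omega_4$. Neither has a critical pair of kind (I).

The only towers are $(\alpha_2,\alpha_1+\alpha_3)$ and $(\alpha_3,\alpha_2+\alpha_4)$. The second violates (III a) for both divisors. The first is critical for $\delta$, while it violates (III b) for $\delta'$. Hence the normalization is bijective for $\delta'$ and is not bijective for $\delta$.
\end{ex}

\begin{oss}
Theorem \ref{main} does not decide whether $X$ is normal. For the compactifications of the adjoint group in simple projective spaces, $p$ is always bijective, but it need not be an isomorphism \cite{BGMR}.
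\end{oss}

\end{document}
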